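# A Short Proof of Well-posedness for the Tension Determination Problem in 2D Stokes Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed inextensible filament in a planar Stokes fluid responds to a force density $F$ with a tension $\sigma$. Kuo, Lai, Mori and Rodenberg proved that this tension exists, is unique unless the filament is a circle, and is one derivative smoother than the tangential part of $F$. We give a short, self-contained proof. The scaling of the Stokes kernels replaces their term-by-term kernel estimates, their commutator estimate and their use of double layer potentials. Reciprocity then gives existence for all curves at once, and for every continuous $F$ of mean zero. We also recover their expansion of the small eigenvalue near a circle from an exact formula.

## 1. Introduction

### 1.1. Motivation and Model Formulation

Inextensible closed curves in Stokes flow are a standard model of vesicles [10]. Their tension is a Lagrange multiplier, which must be found at each instant from the shape of the curve and the other forces on it. This static problem is our subject.

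Let $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, with distance written $|s-t|$. Let $X\in C^2(\mathbb S^1)$ be the counterclockwise arclength parametrization of a simple closed curve $\Gamma$, so that
$$|X|_*=\inf_{s\ne t}\frac{|X(s)-X(t)|}{|s-t|}>0 .$$
Write $\Omega_1$ and $\Omega_2$ for the interior and exterior, $\tau=\partial_sX$ for the tangent and $n$ for the outward normal. The curvature $\kappa$ is given by $\partial_s\tau=-\kappa n$. A tension $\sigma$ exerts the force density
$$\mathcal T\sigma=\partial_s(\sigma\tau)=(\partial_s\sigma)\tau-\kappa\sigma n. \tag{1.1}$$
Given $F$, one seeks $\sigma$, a velocity $u$ and a pressure $p$, with stress $\Sigma=\nabla u+(\nabla u)^T-p\,\mathbb I$, such that
$$-\Delta u+\nabla p=0,\qquad \nabla\cdot u=0\quad\text{in }\mathbb R^2\setminus\Gamma, \tag{1.2}$$
$$[\![u]\!]=0,\qquad [\![\Sigma n]\!]=F+\mathcal T\sigma\quad\text{on }\Gamma, \tag{1.3}$$
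$$\tau\cdot\partial_s(u\circ X)=0 . \tag{1.4}$$
Here $[\![\cdot]\!]$ is the interior value minus the exterior value.

Kuo, Lai, Mori and Rodenberg [4] proved well-posedness in Hölder spaces, and they discuss an earlier weak formulation of a related problem. García-Juárez, Kuo and Mori [1] extended their estimates to treat the dynamic problem. Zhou [11] studied open filaments, and Ohm [8] studied a nonlocal filament model in three dimensions. For the theorem below, we know of no earlier proof other than that of [4] and its development in [1].

### 1.2. Well-posedness

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mathbb S^1)$. Function spaces are over $\mathbb S^1$ unless indicated otherwise. The following is [4, Definition 1.1], divided into two parts.

**Definition 1.1.** Let $f\in C^0$. A *flow with force $f$* is a pair
$$u\in C^2(\mathbb R^2\setminus\Gamma)\cap C^0(\mathbb R^2),\qquad p\in C^1(\mathbb R^2\setminus\Gamma)\cap L^1_{\rm loc}(\mathbb R^2)$$
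with the following properties.

1. Equations (1.2) hold. As $|x|\to\infty$, $u$ tends to $0$ uniformly and $p$ stays bounded.
2. The limits $f_\pm(s)=\lim_{\delta\to0\pm}\Sigma(X(s)+\delta n(s))\,n(s)$ exist uniformly in $s$, and $f_--f_+=f$.

A *solution of the tension determination problem* is a triple $(u,p,\sigma)$ such that $\sigma\in C^1$, $(u,p)$ is a flow with force $F+\mathcal T\sigma$, and
$$\langle u\circ X,\mathcal Tw\rangle=0\quad\text{for all }w\in C^1. \tag{1.5}$$

**Theorem 1.2.** *Let $X\in C^2$ with $|X|_*>0$, and let $F\in C^0$ with $\int_{\mathbb S^1}F\,ds=0$. Then a solution $(u,p,\sigma)$ exists, and the following hold for every $\gamma\in(0,1)$.*

1. *If $\Gamma$ is not a circle, the solutions are exactly $(u,\ p+c,\ \sigma)$ with $c\in\mathbb R$.*
2. *If $\Gamma$ is a circle, they are exactly $(u,\ p+c_1\chi_{\Omega_1}+c_2,\ \sigma+c_1)$ with $c_1,c_2\in\mathbb R$. Here $\chi_{\Omega_1}$ is the indicator function of $\Omega_1$.*
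3. *$\partial_s\sigma+F\cdot\tau\in C^{0,\gamma}$. Hence $\sigma\in C^{1,\gamma}$ if and only if $F\cdot\tau\in C^{0,\gamma}$.*
4. *$\partial_s(u\circ X)\in L^p$ for $1<p<\infty$, and (1.4) holds almost everywhere. If $F\in C^{0,\gamma}$ and $X\in C^{2,\gamma}$, then $\partial_s(u\circ X)\in C^{0,\gamma}$ and (1.4) holds everywhere.*

This contains the main theorem of [4], Theorem 1.2 there, which assumes $F\cdot\tau\in C^{0,\gamma}$ throughout.

To describe the proof, recall the Stokeslet [9]
$$G(r)=\frac1{4\pi}\Big(-\log|r|\,\mathbb I+\frac{r\otimes r}{|r|^2}\Big).$$
For a constant vector $e$, the velocity $G(r)e$ and the pressure $\frac{r\cdot e}{2\pi|r|^2}$ solve the Stokes equations for $r\neq0$. Their stress is $-\frac{(r\cdot e)\,r\otimes r}{\pi|r|^4}$. Put
$$u_f(x)=\int_{\mathbb S^1}G(x-X(t))f(t)\,dt,\qquad p_f(x)=\int_{\mathbb S^1}\frac{(x-X(t))\cdot f(t)}{2\pi|x-X(t)|^2}\,dt,$$
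$$\mathcal Sf=u_f\circ X,\qquad \mathcal Qf=\tau\cdot\partial_s\mathcal Sf,\qquad \mathcal L=\mathcal Q\mathcal T. \tag{1.6}$$

We keep the outline of [4]: solve $\mathcal L\sigma=-\mathcal QF$ by Fredholm theory, and find the null space from the viscous dissipation. Most of the work in [4] lies in the analysis that supports this outline. Four observations replace that analysis.

- Up to a bounded error, the traction kernel of $\Gamma$ is that of its tangent line. This gives the stress jump without the double layer theory of [4, Appendix A].
- The energy identity holds for every flow in Definition 1.1, so no representation theorem such as [4, Proposition 2.4] is needed.
- By the scaling law of $G$, the kernel of $\mathcal Q$ is a $C^1$ function divided by $\sin\frac{s-t}2$. The same law gives the value of this function on the diagonal. This replaces [4, Lemma 2.5 through Proposition 2.8] and the proof of [4, Proposition 1.4].
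- By reciprocity, the Fredholm solvability condition always holds. The circle therefore needs no separate existence proof.

The devices behind these observations are classical. Comparison with the tangent line is familiar from potential theory. Splitting off a periodic logarithm is standard for boundary integral equations [3], and a similar splitting of the Stokeslet appears in [11]. Freezing the numerator of a singular kernel on the diagonal is the passage to the "dominant part" in [7].

We use three textbook results.

**(A)** The Hilbert transform $\mathcal Hf(s)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb S^1}\cot\frac{s-t}2\,f(t)\,dt$ is the Fourier multiplier $-i\operatorname{sgn}j$. It is bounded on $L^p$ for $1<p<\infty$, where the principal value exists almost everywhere, and on $C^{0,\gamma}$ for $0<\gamma<1$ [12, Chapters III, IV, VII].

**(B)** A compact perturbation of a Fredholm operator is Fredholm with the same index [6, Chapter 27].

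**(C)** If $w$ is bounded and $\Delta^2w=0$ as a distribution in a disk $B_R(x)$, then $w$ is smooth and $|\nabla^jw(x)|\le C_jR^{-j}\sup_{B_R(x)}|w|$ (see [2, Section 4.4], and rescale).

### 1.3. The Operator $\mathcal L$ near the Unit Circle

The second theorem of [4], Theorem 1.6 there, measures the loss of invertibility near a circle. For a regular parametrization that need not be by arclength, set $\tau=\partial_sX/|\partial_sX|$ and $\mathcal T\sigma=\partial_s(\sigma\tau)$, and define $\mathcal L$ by (1.6). Let $\mathcal L_\varepsilon$ be this operator for
$$X_\varepsilon(s)=(1+\varepsilon g(s))(\cos s,\sin s),\qquad g=g_0+\sum_{j\ge1}(g_{j1}\cos js+g_{j2}\sin js)\in C^2 .$$

**Theorem 1.3.** *Let $0<\gamma<1$. For small $|\varepsilon|$, the problem $\mathcal L_\varepsilon\sigma_\varepsilon=\lambda_\varepsilon\sigma_\varepsilon$, $\langle\sigma_\varepsilon,\sigma_\varepsilon\rangle=2\pi$ has a unique solution $(\sigma_\varepsilon,\lambda_\varepsilon)$ near $(1,0)$ in $C^{1,\gamma}\times\mathbb R$. Moreover:*

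1. *$\lambda_\varepsilon$ is smooth in $\varepsilon$ and nonpositive.*
2. *If $X_\varepsilon$ is not a circle, then $\|\mathcal L_\varepsilon^{-1}\|_{C^{0,\gamma}\to C^{1,\gamma}}\le C_1+C_2/|\lambda_\varepsilon|$, with constants independent of $\varepsilon$.*
3. *$\lambda_\varepsilon=-\frac{\varepsilon^2}8\sum_{j\ge2}j(j^2-1)(g_{j1}^2+g_{j2}^2)+O(|\varepsilon|^3)$.*

Section 2 is the complete proof of Theorem 1.2. Section 3 is a supplement that proves Theorem 1.3. There, an exact formula for $\mathcal L1$ replaces the operator expansions of [4, Section 3.3 and Appendix B].

## 2. Well-posedness of the Tension Determination Problem

### 2.1. The Single Layer and the Energy Identity

**Proposition 2.1.** *If $f\in C^0$ has mean zero, then $(u_f,p_f)$ is a flow with force $f$.*

*Proof.* Away from $\Gamma$ the pair is smooth and satisfies (1.2). The pressure is locally integrable because $1/|r|$ is. Both $p_f$ and $u_f=\int(G(x-X(t))-G(x))f(t)\,dt$ are $O(1/|x|)$ at infinity.

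If $X(s)$ is a point of $\Gamma$ nearest to $x$, then $2|x-X(t)|\ge|X(s)-X(t)|\ge|X|_*|s-t|$. So the functions $G(x-X(\cdot))$ are bounded in $L^2$ for $x$ in a bounded set, and $u_f$ is continuous by Vitali's convergence theorem.

It remains to find the traction. With $\tau=\tau(s)$ and $n=n(s)$,
$$\Sigma(X(s)+\delta n)\,n=\int_{-\pi}^{\pi}K(r)f(s-h)\,dh,\qquad K(r)=-\frac{(r\cdot n)\,r\otimes r}{\pi|r|^4},$$
where $r=X(s)-X(s-h)+\delta n$. Replacing $\Gamma$ by its tangent line replaces $r$ by $r_0=h\tau+\delta n$.

For small $|h|$ we have $|r-r_0|\le Ch^2\le|r_0|/2$. Since $\nabla K$ is homogeneous of degree $-2$,
$$|K(r)-K(r_0)|\le Ch^2/|r_0|^2\le C,$$
uniformly in $s$ and $\delta$. On each set $\eta\le|h|\le\pi$ with $\eta>0$, this difference converges uniformly in $(s,h)$ as $\delta\to0$, because $|r|$ and $|r_0|$ stay bounded below. Thus $\int(K(r)-K(r_0))f(s-h)\,dh$ converges uniformly in $s$, to the same limit from both sides.

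In the remaining term, substitute $h=\delta y$:
$$\int_{-\pi}^\pi K(r_0)f(s-h)\,dh=-\frac{\operatorname{sgn}\delta}{\pi}\int_{|y|<\pi/|\delta|}\frac{(y\tau+n)\otimes(y\tau+n)}{(1+y^2)^2}\,f(s-\delta y)\,dy .$$
The matrix in the integrand is integrable over $\mathbb R$, with integral $\frac\pi2(\tau\otimes\tau+n\otimes n)=\frac\pi2\mathbb I$. Since $f$ is uniformly continuous, this term tends uniformly to $\mp f(s)/2$ as $\delta\to0\pm$. Hence $f_--f_+=f$. ∎

**Proposition 2.2.** *Every flow with force $f$ satisfies*
$$\frac12\int_{\mathbb R^2\setminus\Gamma}|\nabla u+(\nabla u)^T|^2\,dx=\langle u\circ X,f\rangle .$$

*Proof.* By (1.2), $\nabla\cdot(\Sigma u)=\frac12|\nabla u+(\nabla u)^T|^2$ off $\Gamma$. Integrate this over $\{|x|<R,\ \operatorname{dist}(x,\Gamma)>\delta\}$, with $R$ large and $\delta$ small. The boundary curves $X\pm\delta n$ are $C^1$ with derivative $(1\pm\delta\kappa)\tau$, so $n$ is normal to them. Letting $\delta\to0$ and using Definition 1.1, we get
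$$\frac12\int_{B_R\setminus\Gamma}|\nabla u+(\nabla u)^T|^2\,dx=\langle u\circ X,f\rangle+\int_{|x|=R}u\cdot\Sigma\,\frac xR .$$

Adding a constant to $p$ changes neither $u$ nor $f$, so for each $R$ we may take $p(R,0)=0$. By (1.2), $\Delta p=0$ and $\Delta^2u=0$ as distributions off $\Gamma$. Since $u\to0$, (C) gives $\nabla u=o(R^{-1})$ and $\nabla p=\Delta u=o(R^{-2})$ on $|x|=R$. Hence $\Sigma=o(R^{-1})$ there, and the last integral tends to $0$. ∎

**Corollary 2.3.** *For $F=0$, the solutions are exactly $(u,p,\sigma)=(0,\ c_1\chi_{\Omega_1}+c_2,\ c_1)$, where $c_1,c_2$ are constants and $c_1=0$ unless $\Gamma$ is a circle.*

*Proof.* We argue as in [4]. By Proposition 2.2 and (1.5) with $w=\sigma$, the field $u$ is a rigid motion in each $\Omega_i$. It vanishes in $\Omega_2$ by decay, and then in $\Omega_1$ by continuity. So $p$ equals a constant $p_i$ in $\Omega_i$, and the stress jump reads
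$$-(p_1-p_2)\,n=(\partial_s\sigma)\tau-\kappa\sigma n .$$
Thus $\sigma$ is a constant $c_1$, and $p_1-p_2=c_1\kappa$. If $c_1\ne0$, then $\kappa$ is constant, so $\Gamma$ is a circle of length $2\pi$ and $\kappa=1$. Conversely, the listed triples satisfy Definition 1.1. ∎

### 2.2. The Derivative of the Single Layer along $\Gamma$

**Proposition 2.4.** *Let $v\in C^1$ be a vector field. For $f\in C^0$, we have $\mathcal Sf\in W^{1,p}$ for $1<p<\infty$, and*
$$v\cdot\partial_s\mathcal Sf=-\tfrac14\mathcal H(v\cdot f)+\mathcal R_vf, \tag{2.1}$$
*where $\mathcal R_v:C^0\to C^{0,\gamma}$ is bounded for every $\gamma\in(0,1)$.*

*Proof.* For real $\lambda\ne0$, the Stokeslet obeys the scaling law
$$G(\lambda r)=G(r)-\tfrac1{4\pi}\log|\lambda|\,\mathbb I .$$
Write $DG(r)[e]$ for its derivative in the direction $e$. Differentiating the law in $r$ and in $\lambda$ gives
$$DG(\lambda r)=\lambda^{-1}DG(r),\qquad DG(r)[r]=-\tfrac1{4\pi}\mathbb I. \tag{2.2}$$

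Factor the chord as $X(s)-X(t)=\rho\,q$, where
$$\rho=2\sin\frac{s-t}2,\qquad q(s,t)=\frac{s-t}{\rho}\int_0^1(\partial_sX)(t+y(s-t))\,dy .$$
Then $q$ is $C^1$ across $s=t$, with $q(t,t)=\partial_sX(t)$. Both $\rho$ and $q$ change sign when $s$ or $t$ increases by $2\pi$. So $q$ is $C^1$ on $\mathbb R^2$, and it is bounded away from $0$ because $|X|_*>0$.

The kernel of $\mathcal S$ is $G(\rho q)=G(q)-\frac1{4\pi}\log|\rho|\,\mathbb I$. The first term is $C^1$. Since $\log|\rho|=-\sum_{j\ge1}j^{-1}\cos j(s-t)$, the second term contributes $-\frac14\mathcal Hf$ to the weak derivative of $\mathcal Sf$. By (A), $\mathcal Sf\in W^{1,p}$, and its derivative is almost everywhere the principal value integral of the differentiated kernel. By (2.2), this reads
$$\partial_s\mathcal Sf(s)=\mathrm{p.v.}\!\int_{\mathbb S^1}\frac{A(s,t)}{\rho}f(t)\,dt,\qquad A(s,t)=DG(q)[\partial_sX(s)] .$$
The matrix $A$ is symmetric and $C^1$, and $A(t,t)=-\frac1{4\pi}\mathbb I$ by (2.2).

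The kernel of $\mathcal H$ is $\cos\frac{s-t}2/(\pi\rho)$. Therefore (2.1) holds with
$$\mathcal R_vf(s)=\int_{\mathbb S^1}\frac{b(s,t)}\rho\cdot f(t)\,dt,\qquad b(s,t)=A(s,t)v(s)+\frac1{4\pi}\cos\frac{s-t}2\;v(t).$$
The numerator $b$ is $C^1$ and vanishes on the diagonal. So the periodic kernel $k=b/\rho$ satisfies
$$|k|\le C\|b\|_{C^1},\qquad |\partial_sk|\le C\|b\|_{C^1}|s-t|^{-1}.$$
For $0<h<1$, use the first bound where $|s-t|\le2h$ and the second elsewhere:
$$\int_{\mathbb S^1}|k(s+h,t)-k(s,t)|\,dt\le C\|b\|_{C^1}\Big(h+h\int_{2h}^\pi\frac{dy}y\Big)\le C_\gamma\|b\|_{C^1}h^\gamma .$$
It follows that
$$\|\mathcal R_v\|_{C^0\to C^{0,\gamma}}\le C_\gamma\|b\|_{C^1}. \tag{2.3}$$
∎

### 2.3. Proof of Well-posedness

*Proof of Theorem 1.2.* Since $G$ is even and symmetric, $\mathcal S$ is symmetric. An integration by parts therefore gives the reciprocity relation
$$\langle w,\mathcal Qf\rangle=-\langle\mathcal Tw,\mathcal Sf\rangle=-\langle\mathcal S\mathcal Tw,f\rangle\qquad(w\in C^1,\ f\in C^0). \tag{2.4}$$
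For $\sigma\in C^1$, the density $f=F+\mathcal T\sigma$ has mean zero. By Proposition 2.1 and (2.4), $(u_f,p_f,\sigma)$ is a solution whenever $\mathcal Qf=0$.

*Existence.* Fix $\gamma\in(0,1)$. Choose $\sigma_0\in C^1$ so that $F\cdot\tau+\partial_s\sigma_0$ is constant, and put $F_0=F+\mathcal T\sigma_0$. By (1.1) and (2.1),
$$\mathcal QF_0=\mathcal R_\tau F_0\in C^{0,\gamma},\qquad \mathcal L=-\tfrac14\mathcal H\partial_s+\mathcal R_\tau\mathcal T:\ C^{1,\gamma}\to C^{0,\gamma}. \tag{2.5}$$
On functions of mean zero, $\mathcal H^2=-I$. So by (A), the kernel of $\mathcal H\partial_s$ consists of the constants, and its range consists of the functions of mean zero. The operator $\mathcal R_\tau\mathcal T$ is compact, because it factors through the compact inclusion $C^{1,\gamma}\subset C^1$. By (B), $\mathcal L$ is Fredholm of index $0$.

Let $N=\ker\mathcal L$. If $w\in N$, then $(u_{\mathcal Tw},p_{\mathcal Tw},w)$ solves the problem with $F=0$, so $\mathcal S\mathcal Tw=0$ by Corollary 2.3. By (2.4), $\mathcal Qf$ is then orthogonal to $N$ for *every* continuous $f$. In particular, the space
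$$N^\perp=\{\psi\in C^{0,\gamma}:\langle w,\psi\rangle=0\text{ for all }w\in N\}$$
contains both $\mathcal QF_0$ and the range of $\mathcal L$. The range and $N^\perp$ both have codimension $\dim N$, so they are equal. Hence $\mathcal L\sigma_1=-\mathcal QF_0$ for some $\sigma_1\in C^{1,\gamma}$. With $\sigma=\sigma_0+\sigma_1$ and $f=F+\mathcal T\sigma$, we have $\mathcal Qf=0$, as required.

*Uniqueness.* Items 1 and 2 follow from Corollary 2.3 by linearity. In particular, $u$ and $\partial_s\sigma$ do not depend on the choice of $\gamma$.

*Regularity.* The function $\partial_s\sigma+F\cdot\tau$ differs from $\partial_s\sigma_1\in C^{0,\gamma}$ by a constant. This proves item 3. Proposition 2.4 gives $u\circ X=\mathcal Sf\in W^{1,p}$, and $\mathcal Qf=0$ says that (1.4) holds almost everywhere.

Finally, let $F\in C^{0,\gamma}$ and $X\in C^{2,\gamma}$. Then $\sigma\in C^{1,\gamma}$, so $f\in C^{0,\gamma}$ by (1.1). Applying (2.1) with constant vectors $v$ and using (A), we get $\partial_s\mathcal Sf\in C^{0,\gamma}$. Thus (1.4) holds everywhere. ∎

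## 3. Behavior of $\mathcal L$ near a Circle

### 3.1. General Parametrizations and a Formula for $\mathcal L1$

Proposition 2.4, (2.4) and (2.5) do not use $|\partial_sX|=1$. So for any regular $C^2$ parametrization, $\mathcal L$ is symmetric and Fredholm of index $0$. Passing to arclength divides $\mathcal T\sigma$ and $\mathcal L\sigma$ by $|\partial_sX|$ and leaves $u_{\mathcal T\sigma}$ unchanged. The length of $\Gamma$ mattered in Section 2.1 only for the value $\kappa=1$. Hence $\langle\sigma,\mathcal L\sigma\rangle\le0$ by Proposition 2.2, and $\mathcal L$ is invertible unless $\Gamma$ is a circle by Corollary 2.3.

Identify $\mathbb R^2$ with $\mathbb C$ and let $r=X(s)-X(t)$. Define angles by
$$\tau(s)=e^{i\alpha}\frac r{|r|},\qquad \tau(t)=e^{i\beta}\frac r{|r|},\qquad \phi=\alpha+\beta .$$
Up to sign, $\phi$ is the conformal angle of Doyle and Schramm; see [5]. The subtraction of $\cos\phi$ below is modelled on their cosine formula for the Möbius energy.

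**Lemma 3.1.** *For almost every $s$,*
$$(\mathcal L1)(s)=\frac1{4\pi}\int_{\mathbb S^1}\frac{\cos2\phi-\cos\phi}{|r|^2}\,|\partial_sX(s)|\,|\partial_tX(t)|\,dt .$$

*Proof.* We may use arclength. Differentiating $G$ gives
$$\tau(s)\cdot DG(r)[\tau(s)]f=-\frac{\cos2\alpha}{4\pi}\operatorname{Re}\frac fr ,$$
and $\mathcal L1$ is the principal value integral of this expression with $f=\partial_t\tau(t)$. Fix $s$ and set
$$B(t)=\cos2\alpha\operatorname{Re}\frac{\tau(t)}r-\operatorname{Re}\frac{\tau(s)}r=\frac{\cos2\alpha\cos\beta-\cos\alpha}{|r|}.$$
Since $\partial_tr=-\tau(t)$ and $\partial_t\alpha=\sin\beta/|r|$,
$$\partial_tB=\cos2\alpha\operatorname{Re}\frac{\partial_t\tau(t)}r+\frac{\cos2\alpha\cos2\beta-\sin2\alpha\sin2\beta-\cos\phi}{|r|^2}.$$
The last numerator is $\cos2\phi-\cos\phi$. As $t\to s$, the angles $\alpha$ and $\beta$ are both within $O(|r|)$ of $0$, or both within $O(|r|)$ of $\pi$. So $B=O(|r|)$, and integrating $\partial_tB$ over $\mathbb S^1\setminus\{s\}$ proves the formula. ∎

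### 3.2. The Eigenvalue Problem

*Proof of Theorem 1.3.* The functions $\partial_sX_\varepsilon$, $\tau$ and $q$ depend smoothly on $\varepsilon$ in the $C^1$ norm. So does $b$, since $DG$ is rational. By (2.3) and (2.5), $\mathcal L_\varepsilon$ is smooth in operator norm. By Section 2.3, the kernel of $\mathcal L_0$ consists of the constants and its range consists of the functions of mean zero.

Items 1 and 2 now follow as in [4]. The linearization of the eigenvalue problem, $(w,\mu)\mapsto(\mathcal L_0w-\mu,\,2\langle w,1\rangle)$, is invertible. The implicit function theorem gives a unique smooth branch, and $2\pi\lambda_\varepsilon=\langle\sigma_\varepsilon,\mathcal L_\varepsilon\sigma_\varepsilon\rangle\le0$.

Let $P_\varepsilon=\frac1{2\pi}\langle\cdot,\sigma_\varepsilon\rangle\sigma_\varepsilon$. The operator $\mathcal L_\varepsilon+P_\varepsilon$ is invertible at $\varepsilon=0$, so its inverse is uniformly bounded for small $|\varepsilon|$. By symmetry, $P_\varepsilon\mathcal L_\varepsilon=\lambda_\varepsilon P_\varepsilon$. If $X_\varepsilon$ is not a circle, then $\mathcal L_\varepsilon^{-1}=(\mathcal L_\varepsilon+P_\varepsilon)^{-1}(I+\lambda_\varepsilon^{-1}P_\varepsilon)$, which proves item 2.

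For item 3, write $q=ie^{i(s+t)/2}(1+\varepsilon m)$, where
$$m(s,t)=\frac{g(s)+g(t)}2-\frac i2\,(g(s)-g(t))\cot\frac{s-t}2$$
is $C^1$ and $m(s,s)=g(s)-ig'(s)$. Then
$$\phi=\arg\frac{(1+\varepsilon m(s,s))(1+\varepsilon m(t,t))}{(1+\varepsilon m(s,t))^2}.$$
This is smooth in $\varepsilon$ with values in $C^1$, and it vanishes on the diagonal. Therefore $\phi=\varepsilon\phi_1+O(\varepsilon^2|\rho|)$, where
$$\phi_1=(g(s)-g(t))\cot\frac{s-t}2-g'(s)-g'(t)=O(|\rho|).$$
Lemma 3.1 gives $\mathcal L_\varepsilon1=-\frac{3\varepsilon^2}{8\pi}\int(\phi_1/\rho)^2\,dt+O(|\varepsilon|^3)$ in $L^\infty$. Since $\lambda_\varepsilon\langle\sigma_\varepsilon,1\rangle=\langle\sigma_\varepsilon,\mathcal L_\varepsilon1\rangle$ and $\sigma_\varepsilon=1+O(|\varepsilon|)$,
$$\lambda_\varepsilon=-\frac{3\varepsilon^2}{16\pi^2}\iint(\phi_1/\rho)^2\,ds\,dt+O(|\varepsilon|^3). \tag{3.1}$$

Direct differentiation shows that $|\phi_1/\rho|=|(\partial_s-\partial_t)E|$ for the $C^1$ function
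$$E(s,t)=\frac{g(s)-g(t)}{e^{is}-e^{it}}.$$
For $j\ge1$, the mode $e^{ijs}$ of $g$ contributes $\sum_{l=0}^{j-1}e^{ils+i(j-1-l)t}$ to $E$. The mode $e^{-ijs}$ contributes the same sum times $-e^{-ij(s+t)}$. All these frequencies are distinct, and
$$\sum_{l=0}^{j-1}(2l-j+1)^2=\frac{j(j^2-1)}3,\qquad |\hat g(j)|^2+|\hat g(-j)|^2=\frac{g_{j1}^2+g_{j2}^2}2 .$$
By Parseval's identity, the integral in (3.1) equals $\frac{2\pi^2}3\sum_{j\ge2}j(j^2-1)(g_{j1}^2+g_{j2}^2)$. This proves item 3. ∎

## 4. Conclusion and Future Outlook

Well-posedness of the tension determination problem follows from the scaling of the Stokes kernels, the energy identity and reciprocity. The Hölder hypothesis on $F\cdot\tau$ is not needed for existence, because the tension absorbs the rough part of the tangential force.

By (2.3), the dependence of $\mathcal L$ on the curve is controlled by the $C^1$ norms of $\tau$ and one explicit function $b$. This may also shorten the difference estimates needed for the dynamic problem [1], which we have not attempted here.
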